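\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\step}[2]{\par\medskip\underline{Step #1}: \textit{#2}\par\smallskip}

\begin{document}
\allowdisplaybreaks

\title[Interior fill-ins of naked singularities]{Interior fill-ins of discretely self-similar naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 83C75, Secondary: 35Q76, 35B40}
\keywords{Einstein-scalar field system, naked singularity, discrete self-similarity, far field}

\begin{abstract}
Cicortas and Kehle constructed exterior regions of naked singularities for the spherically symmetric
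Einstein-scalar field system with small, discretely self-similar data on the past light cone of the
singular point. They asked whether one of them can be filled in smoothly. We show that the answer is no.
More generally, for $C^2$ data, if the mass ratio $2m/r$ stays below a universal constant on the past cone
of a central point, then it tends to zero at that point from within the whole past. In contrast, all
$C^2$-small discretely self-similar cone data admit a discretely self-similar fill-in of class $C^{1,\alpha}$,
with an explicit and optimal exponent $\alpha$. The behavior at the cone
resembles the far field of a radial Helmholtz equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

A self-gravitating scalar field is the standard model for the rigorous study of cosmic censorship.
We consider the Einstein-scalar field system
\begin{equation}\label{ES}\tag{ES}
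 \operatorname{Ric}(\mathbf g)=2\,\dd\phi\otimes\dd\phi,\qquad \Box_{\mathbf g}\phi=0
\end{equation}
for a real function $\phi$ on a spherically symmetric spacetime of dimension $3+1$. The past light cone
$\cC$ of a singular point on the center splits the spacetime into two parts. The exterior decides whether
the singularity is naked. The interior, also called the fill-in, decides whether it forms from regular data.
We ask which data on $\cC$ can be filled in, and with what regularity.

The first naked singularities for \eqref{ES} are due to Christodoulou~\cite{C94}. They are continuously
self-similar, their scalar field is unbounded, and their data are only of class $C^{1,\alpha}$ across $\cC$.
He also proved that naked singularities are unstable in the class of bounded variation~\cite{C99}.
Singh~\cite{Singh} constructed approximately self-similar examples, Singh and Zheng~\cite{SZ,Z1} studied
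stability under perturbations of the same regularity as the background, and Zheng~\cite{Z2} obtained charged
examples with $C^{1,\alpha}$ data. For the vacuum equations we refer to~\cite{RSR,SR}.
The singularities seen numerically by Choptuik~\cite{Cho} are different: they are smooth across $\cC$ and
discretely self-similar. Reiterer and Trubowitz~\cite{RT} gave a computer-assisted construction of such a
solution in a neighborhood of the interior, but not of its exterior.

\medskip

Cicortas and Kehle~\cite{CK} constructed smooth exterior regions, with incomplete future null infinity,
in which $\phi$ is small and discretely self-similar along $\cC$. The mass ratio $\mu=2m/r$, where $m$ is the
Hawking mass and $r$ the area radius, is then small on $\cC$ as well. In Section~1.2 of~\cite{CK} they pose the
open problem whether any of these exteriors admits a smoothly attached fill-in. They observe that, by
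Christodoulou's extension principle (Theorem~5.1 in~\cite{C93}), such a fill-in would contain a region where
$\mu$ is of order one. So the problem is whether a large interior can hide behind small data on $\cC$.
We show that it cannot, and we determine the best regularity that a fill-in can have.

\medskip

Allowing limited regularity at $\cC$ is inspired by work of Mandel and Scheider~\cite{MS} on radial solutions of a cubic Helmholtz
system. Their idea is to accept the oscillating tail of a solution and to prescribe its far field instead.
Then every value of the parameter becomes a bifurcation point. They also show that the tail of a nontrivial solution
which is regular at the origin never vanishes, and they express the effect of the nonlinearity on the tail by an
integral, the asymptotic phase. The same structure is present in \eqref{ES}. In Minkowski space with null
coordinates $U,V$, the regular waves that are periodic under scaling are superpositions of
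\[
 \frac{(-U)^{1-\i\omega}-(-V)^{1-\i\omega}}{r}
 =-2\i\, e^{\i\omega\sigma}\,\frac{\sin((\omega+\i)\rho)}{\sinh\rho},
 \qquad U=-e^{\rho-\sigma},\ V=-e^{-\rho-\sigma}.
\]
The last factor solves a radial Helmholtz equation on hyperbolic space, and $\cC=\{V=0\}$ lies at
$\rho=\infty$. The first term on the left gives the values on $\cC$. The second is an oscillating tail, which
is not $C^1$ at $\cC$. In Theorem~\ref{thm_exist} we accept this tail and prescribe only the values on $\cC$, and
solutions branch off Minkowski space for every period. Gravity damps the tail by a H\"older exponent which, like the
asymptotic phase, is given by an integral; this damping was computed for self-similar complex fields in~\cite{HE}.
Theorem~\ref{thm_rigid} is a nonlinear analogue of the statement that the tail cannot vanish.

\medskip

We now fix the setting. Let $u$ be an outgoing null coordinate with $r=-u$ on $\cC$. On the triangle
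$\{-1\le u<0,\ 0\le r\le -u\}$ we write
\[
 \mathbf g=-4n(1+y)\,(n\,\dd u^2+\dd u\,\dd r)+r^2\,\dd\sigma_{S^2},\qquad y:=\frac{\mu}{1-\mu}.
\]
The ingoing null curves $\dd r/\dd u=-n$ are called \emph{rays}. The vector fields $X=r\partial_r$ and
$Y=r\partial_r-\frac rn\partial_u$ differentiate with respect to $\log r$ along outgoing cones and along rays,
respectively. The system \eqref{ES} takes the following form (see~\cite{C91,C93}):
\begin{equation}\label{E}\tag{E}
\begin{aligned}
 X\phi&=\theta, & X\zeta&=-y\zeta-\theta, & X\mu&=(1-\mu)\theta^2-\mu, & X\log n&=y,\\
 Y\phi&=\zeta, & Y\theta&=-y\theta-\zeta, & Y\mu&=(1-\mu)\zeta^2-\mu.
\end{aligned}
\end{equation}
An \emph{interior} is a tuple $(\phi,\theta,\zeta,\mu,n)$ of continuous functions on the triangle which solves
\eqref{E} along the integral curves of $X$ and $Y$ for $r>0$ and satisfies
\[
 n>0,\qquad \mu<1,\qquad \mu=0\ \text{ for } r=0,\qquad n=1\ \text{ on }\cC=\{r=-u\}.
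\]
For $0<\beta\le1$, we say that it is \emph{of class $C^{1,\beta}$} if $\theta(-1,\cdot)$ is $\beta$-H\"older
continuous near $r=1$. This is a condition on the initial data only.

Every smooth fill-in of an untrapped cone is an interior of class $C^{1,1}$. Indeed, for a metric
$-\Omega^2\dd u\,\dd v+r^2\dd\sigma_{S^2}$, the Raychaudhuri equation shows that $\Omega^{-2}\partial_vr$ is
nonincreasing in $v$. Since it is positive on $\cC$, it is positive in the fill-in. The equation
$\partial_v(r\partial_ur)=-\Omega^2/4$ gives $\partial_ur<0$. Hence $(u,r)$ are coordinates, $n>0$ and $\mu<1$.

We put $\tau=-\log(-u)$ and write $\phi_0(\tau),\theta_0(\tau),\mu_0(\tau),\dots$ for the restrictions to $\cC$.
Our first result assumes no smallness away from $\cC$.

\begin{thm}\label{thm_rigid}
There is a universal constant $\eps_*>0$ with the following property. If an interior of class $C^{1,\beta}$ satisfies
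\begin{equation}\label{eq_hyp}
 \limsup_{\tau\to\infty}\mu_0(\tau)\le\eps_*
 \qquad\text{and}\qquad
 \limsup_{\tau\to\infty}\frac1\tau\int_0^\tau y_0<\frac{\beta}{1+\beta},
\end{equation}
then $\sup_{0\le r\le -u}\mu(u,r)\to0$ as $u\to0$.
\end{thm}

For a nonconstant, smooth, $\Delta$-periodic function $\phi_0$ we define, provided that $\kappa<1$,
\begin{equation}\label{eq_kappa}
 \kappa:=\frac1\Delta\int_0^\Delta(\phi_0')^2\,\dd\tau,\qquad \alpha:=\frac{\kappa}{1-\kappa}.
\end{equation}

\begin{thm}\label{thm_exist}
There is a universal constant $\eps_1>0$ such that, for every $\Delta>0$ and every nonconstant, smooth,
$\Delta$-periodic function $\phi_0$ with $|\phi_0|+|\phi_0'|+|\phi_0''|\le\eps_1$, there is an interior with
$\phi=\phi_0$ on $\cC$. Moreover,
\begin{itemize}
\item[(i)] it is invariant under $(u,r)\mapsto e^{-\Delta}(u,r)$ and smooth for $0\le r<-u$;
\item[(ii)] it is of class $C^{1,\alpha}$, and not of class $C^{1,\beta}$ for any $\beta>\alpha$; and
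\item[(iii)] $\phi$ is bounded, the center reaches $u=0$ in finite proper time, and the scalar curvature is
unbounded along it.
\end{itemize}
\end{thm}

The construction in Theorem~1 of~\cite{CK} starts from a smooth $\Delta$-periodic $\phi_0$ with
$|\phi_0|+|\phi_0'|\lesssim\sqrt\kappa$ and $\kappa>0$ sufficiently small. It produces a solution of \eqref{ES} in
the exterior of $\cC$ which is smooth up to $\cC$, arises from asymptotically flat data and has incomplete
future null infinity. Its restrictions $\mu_0,\theta_0$ are $\Delta$-periodic, and $\sup\mu_0\lesssim\kappa$.

\begin{cor}\label{cor_CK}
Consider an exterior region of Cicortas and Kehle with $\kappa$ so small that $\sup\mu_0\le\eps_*$.
\begin{itemize}
\item[(i)] It has no fill-in of class $C^{1,\beta}$ with $\beta>\alpha$. In particular, it has no smooth fill-in.
\item[(ii)] If $|\phi_0|+|\phi_0'|+|\phi_0''|\le\eps_1$, then it has a fill-in of class $C^{1,\alpha}$. The result is a naked
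singularity whose whole past is discretely self-similar, and whose initial data are smooth except on one sphere.
\end{itemize}
\end{cor}

\begin{rmk}
\begin{itemize}
\item[(a)] We take $\eps_*<\frac13$, so for $\beta=1$ the second condition in \eqref{eq_hyp} follows from the first.
The extension principle of~\cite{C93} excludes that $\mu\to0$ in the past of a first central singularity of a
$C^2$ solution. Hence every such singularity with an untrapped past cone has $\limsup\mu_0>\eps_*$.
Nothing else in this paper depends on that principle.
\item[(b)] By Theorem~\ref{thm_exist}, the strict inequality in \eqref{eq_hyp} cannot be relaxed to a weak one.
\item[(c)] Part (ii) of Corollary~\ref{cor_CK} covers, for instance, sinusoidal $\phi_0$ of any given period and
small amplitude. To our knowledge, these are the first rigorous naked singularities for \eqref{ES} with a
discretely self-similar interior.
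\item[(d)] We obtain $\eps_*$ by contradiction and do not compute it. We do not claim existence of a fill-in
without the bound on $\phi_0''$, and we do not discuss uniqueness.
\end{itemize}
\end{rmk}

The paper is organized as follows. Section~\ref{sect_aux} states the auxiliary results. We prove
Theorem~\ref{thm_rigid} in Section~\ref{sect_rigid} and Theorem~\ref{thm_exist} in Section~\ref{sect_exist}, each
together with the corresponding part of Corollary~\ref{cor_CK}. The proofs of the auxiliary results are given in
Section~\ref{sect_proofs}.

\section{On general interiors. Far-field properties}\label{sect_aux}

Throughout this section we consider an arbitrary interior. Unless stated otherwise, $C$ denotes universal constants.

\subsection{Representation Formulas}

We use the notation
\[
 R=-u,\quad x=\frac rR,\quad z=1-x,\quad h=\phi+\theta=\partial_r(r\phi),\quad \eta=h-h_0,\quad b=\frac{ny}{x}=\partial_xn .
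\]
From \eqref{E} we read off
\begin{equation}\label{eq_mass}
 x\mu=\mu_0-\int_x^1(1-\mu)\theta^2\,\dd x',\qquad 0\le\mu\le\frac{\mu_0}{x},\qquad
 n=\exp\Big(-\int_x^1y\,\frac{\dd x'}{x'}\Big).
\end{equation}
Here $\mu\ge0$ holds because $x\mu$ is nondecreasing in $x$ and vanishes at the center. Integrating
$\partial_r(r\phi)=h$ and $X(n\zeta)=-n\theta$ inward from $\cC$ gives
\begin{equation}\label{eq_rep}
 \theta=\frac{\theta_0}{x}+\eta+\frac1x\int_x^1\eta\,\dd x',\qquad
 \tilde\zeta:=\zeta-\frac{\zeta_0}{n}=\frac1n\int_x^1n\theta\,\frac{\dd x'}{x'} .
\end{equation}
Along rays we have
\begin{equation}\label{eq_ray}
 \frac{\dd x}{\dd\tau}=x-n,\qquad \frac{\dd h}{\dd\tau}=b\theta,\qquad
 \frac{\dd\eta}{\dd\tau}=b\theta-y_0\theta_0,
\end{equation}
and on $\cC$
\begin{equation}\label{eq_cone}
 \phi_0'=-\zeta_0,\qquad \theta_0'=y_0\theta_0+\zeta_0,\qquad \mu_0'=(1+\zeta_0^2)\mu_0-\zeta_0^2 .
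\end{equation}

We will use two invariances. First, we may move the initial cone to a later time and rescale $(u,r)$.
Second, \emph{any ray can take the role of $\cC$}. Indeed, $r\to0$ along every ray, since it either reaches the
center or satisfies $r\le-u$ for all $u<0$. If we replace $u$ by the value of $-r$ on the ray and rescale,
the region inside the ray is again an interior.

\subsection{A Bound for the Mass Ratio}

An interior cannot come close to a horizon.

\begin{prop}\label{prop_bound}
Every interior satisfies $\mu<\mu_*:=1-10^{-4}$.
\end{prop}

The proof compares the fluxes through the two sides of a thin layer, as in Christodoulou's criterion for trapped
surfaces~\cite{C91}. That criterion requires a lower bound for the mass in the layer, whereas here only the value of $\mu$ enters.

\subsection{The Far Field}

For $\Lambda\ge1$, $0<\beta\le1$ and $\tau_*>0$ we consider the condition
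\begin{equation}\label{H}\tag{H}
\begin{aligned}
 &|\eta|\le\Lambda z^\beta &&\text{for }\tau=0,\ z\le1/\Lambda,\\
 &E(\tau):=\exp\Big((1+\beta)\int_0^\tau y_0-\beta\tau\Big)\le\Lambda e^{-\tau/\Lambda} &&\text{for }0\le\tau\le\tau_* .
\end{aligned}
\end{equation}
It says that the regularity of the data beats the blue-shift along $\cC$. Then the tail dies out and only
backscattering remains.

\begin{prop}\label{prop_near}
There are universal constants $c_1,K>0$, and for all $\Lambda,\beta$ and $\sigma>0$ there is $\bar\tau=\bar\tau(\Lambda,\beta,\sigma)$,
such that the following holds. Assume \eqref{H} as well as $\mu_0\le a$ and $|\theta_0|\le T$ on $[0,\tau_*]$, where
$a\le c_1$ and $T\ge2\sigma$. Let $D=a+T^2$, and let $0<z_*\le\frac12$ satisfy $Dz_*\le c_1$. Then
\[
 |\eta|\le KDTz+\sigma\qquad\text{for }\bar\tau\le\tau\le\tau_*,\ 0\le z\le z_* .
\]
\end{prop}

This yields an expansion with a leading term of order $1/r$ and a remainder of order $1/r^2$.

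\begin{cor}\label{cor_far}
There is a universal $L_*\ge20$ such that the following holds for all sufficiently small $A>0$. Assume \eqref{H} and
$\mu_0+|\theta_0|\le A$ on $[0,\tau_*]$. Then, for $\bar\tau(\Lambda,\beta,A)\le\tau\le\tau_*$ and $L_*A\le x\le1$,
\[
 \Big|\theta-\frac{\theta_0}{x}\Big|+\Big|\mu-\frac{\mu_0}{x}\Big|\le C\frac{A^2}{x^2},\qquad
 \Big|\tilde\zeta-\frac{\theta_0}{x}\Big|\le C\frac{A^2}{x^2}+CA .
\]
\end{cor}

\subsection{Static Solutions}

The same far field is produced by the static solutions of \eqref{E}, see~\cite{JNW}. They have
$\theta=\zeta=\theta_s(\rho)$ and $\mu=\mu_s(\rho)$, where $\rho$ is the radius and
\begin{equation}\label{eq_static}
 \rho\theta_s'=-(1+y_s)\theta_s,\qquad \rho\mu_s'=(1-\mu_s)\theta_s^2-\mu_s,\qquad y_s=\frac{\mu_s}{1-\mu_s}.
\end{equation}
None of them is compatible with $0\le\mu\le\mu_*$.

\begin{lem}\label{lem_static}
For $p>0$ and $q\in\mathbb R$ there are $\rho_1>0$ and a solution of \eqref{eq_static} on $[\rho_1,\infty)$ with $\mu_s<1$,
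\[
 (\mu_s,\theta_s)=\frac{(p,q)}{\rho}+O\Big(\frac1{\rho^2}\Big)\quad\text{as }\rho\to\infty,
 \qquad\text{and}\qquad \mu_s(\rho_1)\notin[0,\mu_*].
\]
\end{lem}

A small interior without a tail would be close to one of these solutions. This leads to the main result of this section.
The scheme ``no radiation implies static, and static solutions are singular'' is known from the work of Duyckaerts,
Kenig and Merle on semilinear wave equations, see for instance~\cite{DKM}.

\begin{prop}\label{prop_decay}
There is a universal $A_*\in(0,\frac12)$ such that, for $0<A\le A_*$ and all $\Lambda,\beta$, there is $\hat\tau=\hat\tau(\Lambda,\beta,A)$
with the following property. If $\tau_*\ge\hat\tau$, \eqref{H} holds and $\mu_0+|\theta_0|\le A$ on $[0,\tau_*]$, then
$\mu_0(\tau_*)+|\theta_0(\tau_*)|\le A/2$.
\end{prop}

\section{Proof of Theorem~\ref{thm_rigid}}\label{sect_rigid}

\step{1}{The Setting.}

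Along rays, $h$ solves the linear equation $\dd h/\dd u=(ny/r)(h-\phi)$. By \eqref{E}, the functions $n,y,\phi$ are
Lipschitz in $r$ on compact subsets of $\{r>0\}$. Hence $h(u,\cdot)$ is $\beta$-H\"older continuous near $\cC$ for every
$u<0$. By the second condition in \eqref{eq_hyp}, we may therefore move the initial cone to any later time, and
\eqref{H} will hold for all $\tau_*$ with some $\Lambda$. In particular, we may assume $\mu_0\le a:=2\eps_*$ for all $\tau\ge0$.

\step{2}{Smallness of $\theta_0$.}

We claim that $\limsup|\theta_0|\le10\sqrt a$. Assume the contrary. After moving the initial cone, there are
arbitrarily large $\tau_*$ such that
\[
 T:=2|\theta_0(\tau_*)|\ge10\sqrt a\qquad\text{and}\qquad |\theta_0|\le T\ \text{ on }[0,\tau_*].
\]
If $\theta_0$ is unbounded, we take times at which $|\theta_0|$ attains its running maximum. Otherwise we take times at which
it is close to its limit superior.

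We apply Proposition~\ref{prop_near} with $z_*=40a/T^2\le\frac25$ and $\sigma=\sqrt a/2$. Here $Dz_*\le41a$, and $\bar\tau$
does not depend on $T$. If $\eps_*$ is small and $\tau_*\ge\bar\tau$, we obtain $|\eta|\le41KaT+\sigma\le T/8$ for
$\tau=\tau_*$ and $z\le z_*$. Then \eqref{eq_rep} gives $|\theta|\ge T/4$ there, and \eqref{eq_mass} implies
\[
 a\ge\mu_0(\tau_*)\ge\frac12\cdot\frac{T^2}{16}\,z_*=\frac54a,
\]
a contradiction.

\step{3}{Decay on the Cone.}

By Step~2, $A_\infty:=\limsup(\mu_0+|\theta_0|)\le\frac23A_*$ if $\eps_*$ is small. If $A_\infty>0$, we move the initial cone
so that $\mu_0+|\theta_0|\le A:=\frac32A_\infty$ for all $\tau\ge0$. Proposition~\ref{prop_decay} then gives
$A_\infty\le\frac34A_\infty$, which is absurd. Thus $\mu_0+|\theta_0|\to0$.

\step{4}{Decay in the Interior.}

Let $0<A\le\min\{A_*,\beta/8\}$. By Step~3 we may assume $\mu_0+|\theta_0|\le A/2$ on all of $\cC$. Consider the rays
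which start at $(-1,r_1)$ with $r_1$ close to $1$, and let each of them take the role of $\cC$. The first part of \eqref{H}
holds for all of them with a common $\Lambda\ge2/\beta$. The second part holds as long as $\mu\le A$ on the ray, because then
$y\le2A$ and $E(\tau)\le e^{-\beta\tau/2}$.

Let $\hat\tau$ be given by Proposition~\ref{prop_decay}. By continuity, there is $r_2<1$ such that every ray with
$r_1\in[r_2,1]$ satisfies $\mu+|\theta|<A$ until its radius has dropped to $e^{-\hat\tau}r_1$. A first point on such a ray with
$\mu+|\theta|=A$ would contradict Proposition~\ref{prop_decay}. So $\mu\le A$ on all these rays.

Between the ray starting at $r_2$ and $\cC$ we thus have $y\le2A$, and $n\ge x^{2A}$ by \eqref{eq_mass}. On that ray,
$\dd x/\dd\tau\le x-x^{2A}$, so it reaches the center at a finite value of $\tau$. For all later times,
$\mu\le A$ on the entire outgoing cone. Since $A$ was arbitrarily small, the theorem follows. \hfill$\square$

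\subsection*{Proof of Corollary~\ref{cor_CK} (i)}

Consider any interior whose $\phi_0$ is smooth, nonconstant and $\Delta$-periodic. The last equation in \eqref{eq_cone} has exactly one
bounded solution on $[0,\infty)$. Hence $\mu_0$ is determined by $\phi_0$, and it is periodic with $0<\mu_0\le\sup\zeta_0^2$.
The same equation gives $(\log(1+y_0))'=y_0-\zeta_0^2$, so
\begin{equation}\label{eq_mean}
 \frac1\Delta\int_0^\Delta y_0\,\dd\tau=\kappa .
\end{equation}
Now $\beta>\alpha$ is equivalent to $\kappa<\beta/(1+\beta)$. If $\sup\mu_0\le\eps_*$ and the interior were of class
$C^{1,\beta}$ with $\beta>\alpha$, Theorem~\ref{thm_rigid} would give $\mu_0\to0$. This is impossible for a positive periodic function.
\hfill$\square$

\section{Proof of Theorem~\ref{thm_exist}}\label{sect_exist}

\step{1}{The Setting.}

We solve from $\cC$ toward the past, in Christodoulou's formulation~\cite{C86} with time reversed. The ingoing cones are
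labeled by $t>0$, the proper time that remains at the center, so that $\cC$ corresponds to $t=0$. A bar denotes the mean value
$\bar f(r)=\frac1r\int_0^rf$ at fixed $t$. For a function $k(t,r)$ we set
\[
 \phi=\bar k,\qquad \zeta=k-\bar k,\qquad g=\exp\Big(\int_0^r\zeta^2\,\frac{\dd r'}{r'}\Big),\qquad
 c=\frac12\partial_r\bar g=\frac1{2r^2}\int_0^rg\zeta^2\,\dd r' .
\]
By~\cite{C86}, if $k$ is a smooth solution of
\begin{equation}\label{eq_k}
 \partial_tk-\tfrac12\bar g\,\partial_rk=c\,(k-\bar k),
\end{equation}
then $\phi$ and $\mathbf g=-g\bar g\,\dd t^2-2g\,\dd t\,\dd r+r^2\dd\sigma_{S^2}$ solve \eqref{ES} with a regular center, and
$1-\mu=\bar g/g$. We prescribe
\[
 k(0,r)=k_0(r):=(\phi_0-\phi_0')(-\log r),
\]
so that $\bar k_0(r)=\phi_0(-\log r)$. Writing $\eps=\eps_1$, we have $|k_0|\le\eps$ and $|rk_0'|\le\eps$.

Put $s=t+r$. Let $\mathcal K$ be the set of continuous functions $k$ on $\{t>0,\ r\ge0\}$ which are invariant under
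$(t,r)\mapsto e^{\Delta}(t,r)$, are Lipschitz in $r$, and satisfy
\[
 |k|\le2\eps,\qquad|\partial_rk|\le5\eps/s .
\]
This set is convex, and closed under locally uniform convergence.

\step{2}{The Fixed Point.}

Let $k\in\mathcal K$. Then $|\zeta|\le C\eps r/s$. Using $\partial_r\bar k=\zeta/r$ and
$\partial_rc=(\partial_rg-4c)/(2r)$, we find for small $\eps$
\begin{equation}\label{eq_coeff}
 1\le\bar g\le g\le\Big(\frac st\Big)^{1/4},\quad 0\le c\le C\eps^2\frac{gr}{s^2},\quad
 |\partial_rc|\le C\eps^2\frac{g}{s^2},\quad|\partial_r\bar k|\le\frac{C\eps}{s}.
\end{equation}
Hence the characteristic $\dd r/\dd t=-\bar g/2$ through any point has a finite limit $r_0$ as $t\to0$. Along it,
$r\le r_0-t/2$. This gives $s\le2r_0$ and $g\le(2r_0/t)^{1/4}$, and therefore
\begin{equation}\label{eq_char}
 \frac t2\le r_0-r\le Cr_0^{1/4}t^{3/4},\qquad \frac{r_0}{C}\le s\le2r_0,\qquad \int g\,\dd t\le Cr_0,\qquad
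 \int c\,\dd t\le C\eps^2 .
\end{equation}
The characteristics depend differentiably on $r_0$, with $\partial r/\partial r_0=\exp(-\int_0^tc)$.

We define $\mathcal Tk=\tilde k$ by solving $\dd\tilde k/\dd t=c(\tilde k-\bar k)$ along them, with initial value $k_0(r_0)$.
The derivative $\tilde k_1=\partial_r\tilde k$ solves
\begin{equation}\label{eq_k1}
 \frac{\dd\tilde k_1}{\dd t}=2c\,\tilde k_1+\partial_rc\,(\tilde k-\bar k)-c\,\partial_r\bar k
\end{equation}
with initial value $k_0'(r_0)$. By \eqref{eq_coeff} and \eqref{eq_char},
\[
 |\tilde k|\le e^{C\eps^2}(\eps+C\eps^3)\le2\eps,\qquad
 |\tilde k_1|\le e^{C\eps^2}\,\frac{\eps+C\eps^3}{r_0}\le\frac{5\eps}{s}.
\]
The construction commutes with the scaling, so $\mathcal T\mathcal K\subseteq\mathcal K$. The transport equation bounds
$\partial_t\tilde k$ locally uniformly, so $\mathcal T\mathcal K$ is relatively compact. The map $\mathcal T$ is continuous by
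\eqref{eq_coeff} and dominated convergence. The Schauder-Tychonoff Theorem now provides a fixed point $k$, which solves \eqref{eq_k}.

\step{3}{Smoothness for $t>0$.}

For the fixed point, the inhomogeneity in \eqref{eq_k1} equals
\[
 S=\frac{\zeta\,(\partial_rg-6c)}{2r},\qquad\text{where}\quad
 \partial_rg=\frac{g\zeta^2}{r},\quad c=\frac12\int_0^1\vartheta\,(\partial_rg)(\vartheta r)\,\dd\vartheta .
\]
It is continuous up to $r=0$, so $k$ is $C^1$ in $r$. Assume inductively that $k$ is $C^j$ in $r$, where $j\ge1$, with
$|\partial_r^ik|\le C_js^{-i}$ for $i\le j$. The same bounds then hold for $\bar k$ and $\zeta$.

If $f_1,f_2\in C^j([0,1])$ vanish at $0$, then $f_1f_2/r\in C^j([0,1])$, with the corresponding bound on the norm. Indeed, $f_2/r$ is
$C^{j-1}$, the function $r\partial_r^j(f_2/r)=\partial_r^jf_2-j\partial_r^{j-1}(f_2/r)$ is continuous, and so is $f_1/r$.
We apply this for $r\le t$, after scaling to $t=1$, and differentiate directly for $r\ge t$. It follows that $\partial_rg$, $c$ and $S$ are
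$C^j$ in $r$, with
\[
 |\partial_r^ic|\le C_j\,g\,s^{-i-1},\qquad|\partial_r^iS|\le C_j\,g\,s^{-i-2}\qquad(i\le j).
\]
By \eqref{eq_char} these bounds are integrable along characteristics. So we may differentiate the characteristics and
\eqref{eq_k1} $j$ times, which gives the inductive claim for $j+1$. Derivatives in $t$ are obtained from \eqref{eq_k}.
Hence $k$ and $r_0$ are smooth on $\{t>0,\ r\ge0\}$.

\step{4}{Behavior at the Cone.}

The characteristics are the outgoing cones. We set $u=-r_0$. Since $\partial_tr_0>0$, and by \eqref{eq_char}, the map $(t,r)\mapsto(u,r)$ is a
diffeomorphism onto $\{0\le r<-u\}$, and $x\to1$ corresponds to $t/r\to0$. In these coordinates we have a smooth, scale-periodic solution of
\eqref{E} with $n=\partial r/\partial r_0$. From $y=2rc/\bar g\le C\eps^2(1+y)x^2$ we get $b\le C\eps^2x$. In particular,
\begin{equation}\label{eq_z}
 \frac{\dd z}{\dd\tau}=n-x\ge\frac z2\qquad\text{along rays.}
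\end{equation}

As $t\to0$, we have $n\to1$ and $k\to k_0$ locally uniformly for $r>0$. By dominated convergence, $\phi$, $\zeta$ and
\[
 1-\mu=\frac1r\int_0^r\exp\Big(-\int_{r'}^r\zeta^2\,\frac{\dd r''}{r''}\Big)\dd r'
\]
extend continuously to $\cC$. The limits are $\phi_0$, $-\phi_0'$ and $1-\mu_0$, where $\mu_0$ is the periodic solution of \eqref{eq_cone}.
So \eqref{eq_mean} holds. Next, $Yh=-y(h-\phi)$ with $y\ge0$, and $h=\phi$ at the center. This gives $|h|\le\sup|\phi|\le2\eps$.
Thus $\theta$ is bounded, and by \eqref{E} so are $\partial_x\phi$ and $\partial_xb$ for $\frac12\le x<1$. In this region,
\[
 b=y_0+O(z),\qquad \frac{\dd z}{\dd\tau}=(1-y_0)z+O(z^2).
\]
Differentiating \eqref{eq_ray}, we find that $h_1=\partial_xh$ solves
$\dd h_1/\dd\tau=(2b-1)h_1+\theta\,\partial_xb-b\,\partial_x\phi$. So $W=z^{1-\alpha}h_1$ satisfies
\[
 \frac{\dd W}{\dd\tau}=\big((1+\alpha)y_0-\alpha+O(z)\big)W+O(z^{1-\alpha}).
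\]
By \eqref{eq_kappa} and \eqref{eq_mean}, the periodic function $(1+\alpha)y_0-\alpha$ has mean zero, so its primitive is bounded.
By \eqref{eq_z}, every ray in this region reaches $x=\frac12$, and the integrals of $z$ and $z^{1-\alpha}$ up to that point are uniformly bounded.
On $x=\frac12$, $W$ is bounded by periodicity. Hence $W$ is bounded, that is,
\[
 |\partial_xh|\le\mathrm{const}\cdot(1-x)^{\alpha-1}.
\]
So $h$ and $\theta$ extend continuously to $\cC$ and are $\alpha$-H\"older continuous in $x$. The equations \eqref{E}, in integrated form, pass to the limit.
We have obtained an interior of class $C^{1,\alpha}$ satisfying (i). Since $\sup\mu_0\le\eps^2\le\eps_*$ for small $\eps$, the
proof of Corollary~\ref{cor_CK}~(i) shows that no larger exponent is possible. This proves (ii).

\step{5}{The Singularity.}

At the center, $t$ is proper time and the scalar curvature equals $-2(\partial_t\phi)^2$. As $\phi(t,0)$ is periodic in $\log t$, it
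suffices to show that it is not constant. Suppose that it equals a constant $\gamma$. Then $h=\gamma$ at the center. Let $N(x)$ be the
supremum of $|h-\gamma|$ over all $\tau$ and all $x'\le x$. Since $\phi$ is the mean value of $h$ over $[0,x]$, we have $|\theta|\le2N$.
For $x\le x_1<1$, \eqref{eq_ray} and \eqref{eq_z} give $N(x)\le C(x_1)\int_0^xN$. So $N\equiv0$ and $\phi_0\equiv\gamma$, which was excluded.
This proves (iii). \hfill$\square$

\subsection*{Proof of Corollary~\ref{cor_CK} (ii)}

We write the exterior of~\cite{CK} near $\cC$ in the coordinates $(u,r)$ and attach the interior of Theorem~\ref{thm_exist}.
By construction, $\phi$, $\zeta$ and $n$ agree on $\cC$. On both sides, $\mu_0$ and $\theta_0$ are periodic solutions of \eqref{eq_cone}.
These are unique, because the coefficients $1+\zeta_0^2$ and $y_0$ have positive mean. So all five functions are continuous across $\cC$ and solve
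\eqref{E} there. On $u=-1$, the field $\phi$ is $C^{1,\alpha}$ at $r=1$ and smooth elsewhere. The singularity is provided by
Theorem~\ref{thm_exist}~(iii), and the incompleteness of future null infinity by Theorem~1 of~\cite{CK}. \hfill$\square$

\section{Proofs of the Results in Section~\ref{sect_aux}}\label{sect_proofs}

\subsection{Proof of Proposition~\ref{prop_bound}}

\step{1}{Thin Layers.}

We claim that
\begin{equation}\label{eq_layer}
 \mu(u_1,r_1)\ge\frac23\qquad\text{implies}\qquad\int_{0.99\,r_1}^{r_1}\theta^2(u_1,r)\,\frac{\dd r}{r}<3 .
\end{equation}
Assume that this fails. We scale to $r_1=1$ and put $\delta=\frac1{100}$. Let $r(u,v)$ be the ray through $(u_1,v)$, where $1-\delta\le v\le1$. In this step,
$\partial_u$ is taken at fixed $v$, and the indices $-$ and $+$ refer to the inner and the outer ray. The function $\lambda=\partial_vr$ satisfies
$\partial_u\log\lambda=-ny/r\le0$, so $0<\lambda\le1$. The outer ray reaches $r=\frac12$ at some time $u_2<0$, and $r\ge\frac13$ in the
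layer until then. By \eqref{E},
\[
 \partial_u\Big(\frac{\theta^2\lambda}{r}\Big)=\frac{n\lambda}{r^2}\big((1+y)\theta^2+2\theta\zeta\big)
 \ge-\frac{n\lambda}{r^2}(1-\mu)\zeta^2=\frac{\lambda}{r^2}\,\partial_u(r\mu).
\]
Along each ray, $r\mu$ is nonincreasing with values in $[0,1]$. Hence
\[
 J(u):=\int_{r_-}^{r_+}\theta^2\,\frac{\dd r}{r}\ge3-9\delta>2.9\qquad(u_1\le u\le u_2).
\]

Let $Q=n\zeta$ and $\Gamma=(1-\mu)/n$. Then
\[
 XQ=-n\theta,\qquad X(1/\Gamma)=\theta^2/\Gamma,\qquad-\partial_u(r\mu)=\Gamma Q^2 .
\]
In particular $\Gamma_-=e^J\Gamma_+$. Since $\Gamma n^2\le n\le n_+$, the Cauchy-Schwarz inequality gives
\[
 (Q_+-Q_-)^2\le\int_{r_-}^{r_+}\frac{\theta^2}{\Gamma}\,\frac{\dd r}{r}\cdot\int_{r_-}^{r_+}\Gamma n^2\,\frac{\dd r}{r}
 \le\frac{3\delta\,n_+}{\Gamma_+}.
\]
Therefore $\Gamma_+Q_+^2\le2e^{-J}\Gamma_-Q_-^2+6\delta n_+$. We integrate over $[u_1,u_2]$, using $\int\Gamma_-Q_-^2\,\dd u\le1$ and
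$\int n_+\,\dd u=\frac12$. On the outer ray, $r\mu$ thus decreases by at most $2e^{-2.9}+3\delta<\frac16$. So $r\mu>\frac12=r$ at time $u_2$.
This contradicts $\mu<1$ and proves \eqref{eq_layer}.

\step{2}{Conclusion.}

Suppose that $1+y$ reaches the value $10^4$ on some outgoing cone, and let $r_1$ be the smallest radius where it does. We have
$X\log(1+y)=\theta^2-y$. By \eqref{eq_layer}, it follows that $1+y>10^4e^{-3}>400$ on $[0.99\,r_1,r_1]$. Since $y\le y(r_1)$ there,
\[
 \int_{0.99\,r_1}^{r_1}\theta^2\,\frac{\dd r}{r}\ge\int_{0.99\,r_1}^{r_1}y\,\frac{\dd r}{r}\ge\frac{399}{100}>3,
\]
in contradiction to \eqref{eq_layer}. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop_near}}

For $z\le\frac12$, \eqref{eq_mass} gives $b\le Ca$. If $c_1$ is small, we thus have $z/2\le\dd z/\dd\tau\le z$ along rays.
Choose $\tau'\ge0$ and then $z_1\in(0,1/\Lambda]$ with
\[
 2\Lambda^2e^{-\tau'/\Lambda}\le\sigma,\qquad 2\Lambda^2(z_1e^{\tau'})^\beta\le\sigma .
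\]
Let $\Omega$ consist of $\cC$ and all rays that start with $z\le z_1$ at $\tau=0$, restricted to $z\le z_*$ and $\tau\le\tau_*$. With a point, $\Omega$ contains
the past of its ray and all points with the same $\tau$ and smaller $z$. It contains all points with $z\le z_*$ and
$\bar\tau\le\tau\le\tau_*$, where $\bar\tau:=2\log(1/z_1)$. By \eqref{H} and the choice of $z_1$,
\begin{equation}\label{eq_sigma}
 2\Lambda z^\beta E(\tau)\le\sigma\qquad\text{in }\Omega .
\end{equation}

Consider a point of $\Omega$ such that $\eta^*:=\sup_{[x,1]}|\eta(\tau,\cdot)|\le T$. Then $|\theta|\le4T$ on $[x,1]$ by \eqref{eq_rep}. So
$|\partial_xy|\le CD$ and $|b-y_0|\le CDz$ there. Inserting \eqref{eq_rep} into \eqref{eq_ray}, we obtain a universal $C_1$ with
\begin{equation}\label{eq_eta}
 \Big|\frac{\dd z}{\dd\tau}-(1-y_0)z\Big|\le C_1Dz^2,\qquad
 \Big|\frac{\dd\eta}{\dd\tau}-y_0\eta\Big|\le C_1Dz\,(\eta^*+T).
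\end{equation}
We put $K=4C_1$ and take $c_1$ so small that $Kc_1\le\frac14$ and $y_0+C_1Dz\le\frac14$ in $\Omega$. Define
\[
 B_1=KDTz,\qquad B_2=\Lambda e^{KDz}z^\beta E(\tau),\qquad B=B_1+B_2+\epsilon e^{\tau}.
\]
By \eqref{eq_sigma}, $B_2\le\sigma$ in $\Omega$, and so $B\le T$ there if $\epsilon>0$ is small enough. At points where \eqref{eq_eta} holds,
\[
 \frac{\dd B_1}{\dd\tau}\ge\frac{B_1}{2}\ge(y_0+C_1Dz)B_1+C_1DTz,\qquad
 \frac{\dd B_2}{\dd\tau}\ge\Big(y_0-C_1Dz+\frac K2Dz\Big)B_2=(y_0+C_1Dz)B_2 .
\]
Hence $\dd B/\dd\tau>y_0B+C_1Dz(B+T)$.

We have $|\eta|<B$ at $\tau=0$. Suppose that $|\eta|=B$ for a first time at some point of $\Omega$. Since $B$ increases with $z$, we have $\eta^*\le B\le T$ at
that point. Then \eqref{eq_eta} gives $\dd|\eta|/\dd\tau<\dd B/\dd\tau$, which is impossible. So $|\eta|<B$ in $\Omega$, and we let $\epsilon\to0$.
\hfill$\square$

\subsection{Proof of Corollary~\ref{cor_far}}

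Proposition~\ref{prop_near} with $a=T=A$, $\sigma=A^2$ and $z_*=\frac12$ gives $|\eta|\le(K+1)A^2$ for $x\ge\frac12$ and $\tau\ge\bar\tau$.
Put $K_1=K+11$ and $L_*=2K_1$. For $x\ge L_*A$, \eqref{eq_mass} yields $y\le2A/x$ and $0\le1-n\le2A/x$. In particular,
$\dd x/\dd\tau\le-\frac13$ for $L_*A\le x\le\frac12$.

Consider the points with $x\ge L_*A$ and $\bar\tau\le\tau\le\tau_*$ which lie on or outside the ray through $(\bar\tau,\frac12)$. They include all points with
$x\ge L_*A$ and $\bar\tau+2\le\tau\le\tau_*$. We claim that
\begin{equation}\label{eq_boot}
 |\eta|\le K_1A^2/x^2
\end{equation}
at these points. As long as \eqref{eq_boot} holds, \eqref{eq_rep} gives
\[
 |\theta-\theta_0/x|\le2K_1A^2/x^2\le A/x .
\]
Then $|\dd\eta/\dd\tau|\le6A^2/x^3$ by \eqref{eq_ray}. Integrating along the ray from $x=\frac12$, we obtain
$|\eta|\le(K+1)A^2+9A^2/x^2$, which is strictly better than \eqref{eq_boot}. The claim follows by continuity, and with it the
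estimate for $\theta$. Inserting this into \eqref{eq_mass} and into the second formula of \eqref{eq_rep} gives the estimates for $\mu$ and $\tilde\zeta$.
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem_static}}

In terms of $\xi=1/\rho$, $P=\rho\mu_s$ and $Q=\rho\theta_s$, the system \eqref{eq_static} becomes
\[
 \frac{\dd P}{\dd\xi}=-(1-P\xi)Q^2,\qquad\frac{\dd Q}{\dd\xi}=\frac{PQ}{1-P\xi}.
\]
It is regular at $\xi=0$, where we prescribe $(P,Q)=(p,q)$. The solution can be continued as long as $\mu_s=P\xi$ stays in $[0,\mu_*]$.
Suppose that this is the case for all $\xi\ge0$. If $q=0$, then $\mu_s=p\xi$ is unbounded. If $q\ne0$, then $|Q|\ge|q|$ and
$\dd P/\dd\xi\le-(1-\mu_*)q^2$, so $P$ becomes negative. Both cases are contradictory. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop_decay}}

Assume that the statement is false. Then there is a sequence $A\to0$ and, for each of its members, an interior which satisfies
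the hypotheses and has $\mu_0(\tau_*)+|\theta_0(\tau_*)|>A/2$. Moreover, we can take $\tau_*$ so large that Corollary~\ref{cor_far} applies on
$[\tau_*-1,\tau_*]$. All limits below are taken along this sequence.

\step{1}{A Lower Bound for the Mass.}

We show that $\mu_0(\tau_*)\ge c_2A$ with a universal $c_2>0$. We may assume $|\theta_0(\tau_*)|\ge A/4$. If $L_1\ge L_*$ is a large universal constant,
Corollary~\ref{cor_far} gives $|\theta|\ge A/(8x)$ for $\tau=\tau_*$ and $L_1A\le x\le2L_1A$. Then \eqref{eq_mass} implies
$\mu_0(\tau_*)\ge A/(256L_1)$.

\step{2}{A Time Interval with Little Radiation.}

Let $R_*=e^{-\tau_*}$, $\ell=AR_*$ and $I=[-2R_*,-R_*]$. By \eqref{eq_cone}, the functions $M(u)=R\mu_0$ and $F(u)=R\theta_0$ satisfy
\[
 \frac{\dd M}{\dd u}=-(1-\mu_0)\zeta_0^2,\qquad\frac{\dd F}{\dd u}=\zeta_0+(y_0-1)\theta_0 .
\]
On $I$ we thus have $c_2\ell\le M\le2\ell$ and $|F|\le2\ell$, and $\int_I\zeta_0^2\,\dd u\le4\ell$. We cut $I$ into
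$\lfloor A^{-1/2}\rfloor$ equal intervals, each of length at least $A^{-1/2}\ell$. On one of them,
$\int\zeta_0^2\,\dd u\le8A^{1/2}\ell$. Let $u_*$ be its right endpoint. Along a subsequence, $M(u_*)/\ell\to p>0$ and $F(u_*)/\ell\to q$.
For each fixed $S>0$ and $I_S=[u_*-S\ell,u_*]$, the Cauchy-Schwarz inequality now gives
\begin{equation}\label{eq_quiet}
 \frac1\ell\int_{I_S}|\zeta_0|\,\dd u\to0,\qquad
 \sup_{I_S}\Big(\Big|\frac M\ell-p\Big|+\Big|\frac F\ell-q\Big|\Big)\to0 .
\end{equation}

\step{3}{Comparison with the Static Solution.}

Let $\rho=r/\ell$, and let $\rho_1$ and $(\mu_s,\theta_s)$ be given by Lemma~\ref{lem_static} for these $p,q$. From now on, $C$ may depend on this static
solution. For $u\in I$ we have $\mu\le2/\rho$ by \eqref{eq_mass}, and hence $y\le2\cdot10^4/\rho$ by Proposition~\ref{prop_bound}. So
$n\ge n_1:=\exp(-2\cdot10^4/\rho_1)$ for $\rho\ge\rho_1$.

Fix $L>\max\{2L_*,\rho_1\}$ and put $S=L/n_1$. The ray through $(u_*,\ell\rho_1)$, followed into the past, reaches $\rho=L$ at a time in $I_S$.
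Let $\Sigma$ be the compact region bounded by this ray, the cone $u=u_*$ and the line $\rho=L$. From every point of $\Sigma$, the integral
curves of $X$ and $Y$ stay in $\Sigma$ until they reach $\rho=L$. We define
\[
 N(\rho):=\sup_{\Sigma\cap\{r=\ell\rho\}}\max\big\{|\theta-\theta_s|,\ |\tilde\zeta-\theta_s|,\ |\mu-\mu_s|\big\}.
\]
By Corollary~\ref{cor_far}, Lemma~\ref{lem_static} and \eqref{eq_quiet}, we have $N(L)\le CL^{-2}+o(1)$.

The function $\tilde\zeta$ solves the same $X$-equation as $\zeta$. Subtracting \eqref{eq_static} from \eqref{E}, we get
\begin{align*}
 Y(\theta-\theta_s)&=-(\tilde\zeta-\theta_s)-y(\theta-\theta_s)-(y-y_s)\theta_s-\zeta_0/n,\\
 X(\tilde\zeta-\theta_s)&=-(\theta-\theta_s)-y(\tilde\zeta-\theta_s)-(y-y_s)\theta_s,\\
 X(\mu-\mu_s)&=-(1+\theta_s^2)(\mu-\mu_s)+(1-\mu)(\theta^2-\theta_s^2).
\end{align*}
In $\Sigma$ we have $y+|\theta_s|\le C/\rho$ and, by Proposition~\ref{prop_bound}, $|y-y_s|\le C|\mu-\mu_s|$. Along a ray in $\Sigma$,
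\[
 \int\frac{|\zeta_0|}{n}\,\frac{\dd r}{r}\le\frac1{\ell\rho_1}\int_{I_S}|\zeta_0|\,\dd u=o(1).
\]
Integrating the three equations inward from $\rho=L$, we therefore arrive at
\[
 N(\rho)\le\frac{C}{L^2}+o(1)+\int_\rho^L\Big(1+\frac{C}{\rho'}+N(\rho')\Big)N(\rho')\,\frac{\dd\rho'}{\rho'}
 \qquad(\rho_1\le\rho\le L),
\]
where $C$ does not depend on $L$. We compare with the solution $\tilde N$ of the corresponding integral equation. The function $Z=\rho\tilde N$ solves
$Z'=-(C+Z)Z/\rho^2$ with $Z(L)=C/L+o(1)$. For large $L$ this gives $Z(\rho_1)\le C/L+o(1)$, and hence
\[
 |\mu(u_*,\ell\rho_1)-\mu_s(\rho_1)|\le\frac CL+o(1).
\]
We pass to the limit along the sequence and then let $L\to\infty$. Since $0\le\mu<\mu_*$, we obtain $\mu_s(\rho_1)\in[0,\mu_*]$.
This contradicts Lemma~\ref{lem_static}. \hfill$\square$

\end{document}
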